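\documentclass[oneside]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Proof}{\medskip\noindent\emph{Proof: }}
\newcommand{\cqfd}{\hfill $\Box$\medskip}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}
\title{Chain dissections and partitions into distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial $(1+q)(1+q^2)\cdots(1+q^n)$ is known to be unimodal through
algebra and through analysis, but a combinatorial proof has been lacking.
We first describe three elementary dissections of sets of partitions.
We then use them to prove the unimodality by explicit injections for every
$n\ge2^{49}$. The finitely many smaller $n$ are not covered.
We next show that the polynomial remains unimodal when it is multiplied by
up to $n^4$ arbitrary palindromic polynomials with non-negative
coefficients, each of degree at most a constant times
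$n^{3/2}/\sqrt{\log n}$. This bound on the degrees is best possible,
apart from the constant.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the polynomial
\begin{equation}\label{Eq:F}
F_n(q)=(1+q)(1+q^2)\cdots(1+q^n),
\end{equation}
whose coefficient of $q^w$ counts the partitions of $w$ into distinct parts
no greater than $n$. These coefficients are symmetric about $N/2$, where
$N=\frac12n(n+1)$. They are also \emph{unimodal}: they weakly increase up
to the middle. For example, those of $F_6(q)$ are
\[
1,1,1,2,2,3,4,4,4,5,5,5,5,4,4,4,3,2,2,1,1,1.
\]

This unimodality was proved by Hughes \cite{Hughes} using Lie algebras, and
is an instance of a theorem of Dynkin \cite{Dynkin}. Stanley \cite{StanHL}
derived it from the hard Lefschetz theorem in his solution of the
Erd\H{o}s--Moser problem, and Proctor \cite{Proctor} reduced the argument
to linear algebra. Odlyzko and Richmond \cite{OR} gave an analytic proof.
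See \cite{StanSurvey,PP} for further background.

For the Gaussian polynomials, a combinatorial proof of unimodality was
found by O'Hara \cite{OHara} (see also \cite{Zeil}), who dissected the
partitions in a rectangle into products of chains with a common centre.
To our knowledge, no combinatorial proof has been given for \eqref{Eq:F},
even for an infinite set of values of $n$. The problem is stated
explicitly by Sun, Wang and Zhang \cite{SWZ}.

Here we solve this problem for all $n\ge2^{49}$
(Theorem \ref{Thm:Main}). We do not solve it for the finitely many smaller
$n$. We follow O'Hara in working with chains that have a common centre,
and set these up in Section \ref{Sec:Chains}. In Section \ref{Sec:Central},
we dissect all but a small proportion of the partitions into such chains,
and show that near the centre there are enough chain beginnings to receive
those left over. The injections are assembled in Section \ref{Sec:Main}.
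The only numerical tools are the pigeonhole principle and two bounds on
binomial coefficients, which are proved in an appendix.

The construction makes little use of the particular parts present. In
Section \ref{Sec:Factors}, this enables us to show that $F_n(q)$ stays
unimodal on multiplication by many further palindromic factors, which need
not be unimodal themselves (Theorem \ref{Thm:Factors}). This result appears
to be new by any method, and we show that its bound on the degrees of the
factors has the correct order.

Throughout, $\log$ denotes the logarithm to base 2.

\section{Chains and steps}\label{Sec:Chains}

\subsection{Specification}

We consider finite sets of objects, each object having an integer
\emph{height}. Heights add in Cartesian products. We identify such a set
$X$ with its generating function $\sum_{x\in X}z^{\mathrm{height}(x)}$, so
that sums denote disjoint unions and products denote Cartesian products.
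The number of objects in $X$ is written $|X|$.

A \emph{chain} of length $a\ge0$ and a \emph{step} of size $c\ge1$ are sets
with generating functions
\[
[a]=z^{1-a}+z^{3-a}+\cdots+z^{a-1}
\qquad\text{and}\qquad
\st{c}=z^{-c}+z^{c}
\]
respectively, where $[0]$ is empty. If a set is a disjoint union of
non-empty chains whose lengths have the same parity, then the number of
these chains is the largest coefficient of its generating function.

Let $B$ be a finite multiset of positive integers with sum $\Sigma B$, its
repeated elements being regarded as distinguishable. We give each subset
$S$ of $B$ the height $2\Sigma S-\Sigma B$. The subsets of $B$ then form
the set
\[
P_B=\prod_{b\in B}\st{b}=z^{-\Sigma B}\prod_{b\in B}(1+z^{2b}).
\]

For $L\ge0$, an \emph{$L$-raising map} on a set is an injection from its
objects of height $-L-1$ to its objects of height $-L+1$. If $P_B$ has an
$L$-raising map for every $L\ge0$, then $\prod_{b\in B}(1+q^b)$ is
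unimodal. Complementation is a $0$-raising map on $P_B$. A union of chains
has an $L$-raising map for every $L\ge0$, obtained by moving each object to
the next one in its chain. Note that the objects of height $-L+1$ missed by
this map are precisely the first objects of the chains of length $L$.

\subsection{Three dissections}

We use the following identities:
\begin{align}
[a]\st{c}&=[a+c]+[a-c] &&(a\ge c),\label{Eq:D1}\\
\st{b}\st{c}&=\st{c+b}+\st{c-b} &&(b<c),\label{Eq:D2}\\
[a][b]&=\bigl[|a-b|+1\bigr]+\bigl[|a-b|+3\bigr]+\cdots+[a+b-1]
&&(a,b\ge1).\label{Eq:D3}
\end{align}
Each is realised by a height-preserving bijection. In \eqref{Eq:D1}, the
left side consists of a lower and an upper copy of $[a]$. The lower copy,
followed by the last $c$ objects of the upper copy, forms $[a+c]$, and the
remaining objects form $[a-c]$. In \eqref{Eq:D2}, the two objects whose
signs agree form $\st{c+b}$, and the other two form $\st{c-b}$. Finally,
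\eqref{Eq:D3} is the dissection of a rectangle into hooks \cite{dBTK}.

Whenever a choice has to be made below, we take the lexicographically first
possibility. Each expansion using \eqref{Eq:D1}--\eqref{Eq:D3} is then a
definite dissection of a set of partitions.

\subsection{An example}

From \eqref{Eq:D1} we obtain $\st1\st2\st4=[8]$, and from \eqref{Eq:D2},
$\st3\st5=\st8+\st2$. Further use of \eqref{Eq:D1} gives
\begin{align*}
P_{\{1,\ldots,5\}}&=[16]+[10]+[6],\\
P_{\{1,\ldots,6\}}&=[22]+[16]+[12]+[10]+[4],\\
P_{\{1,\ldots,7\}}&=[29]+[23]+[19]+[17]+[15]+[9]+[5]+[3]+[4]\st7.
\end{align*}
In the last line, the chain $[4]$ is too short for the step $\st7$. The
objects of $[4]\st7$ that have negative height lie at $-10,-8,-6,-4$, and
the last of them has no successor. However, we may send it to the first
object of the chain $[3]$, which has height $-2$. The general construction
treats its leftover objects in the same way.

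\subsection{The outer coefficients}

The following reduction is the injective form of one that is standard in
the analytic proofs \cite{OR,Alm}.

\begin{lemma}\label{Lem:Outer}
Suppose that $X$ has an $L$-raising map for every $L\ge0$. Then $XP_B$ has
an $L$-raising map for every $L\ge\Sigma B$.
\end{lemma}

\Proof
Let $(x,S)$ have height $-L-1$, and let $S$ have height $\eta$. Then $x$
has height $-(L+\eta)-1$, where $L+\eta\ge0$. Apply the
$(L+\eta)$-raising map to $x$, and leave $S$ unchanged.
\cqfd

\section{The central coefficients}\label{Sec:Central}

\subsection{Description}

Here, we construct raising maps for the values of $L$ that
Lemma \ref{Lem:Outer} does not reach.

\begin{lemma}\label{Lem:Central}
Let $m$ and $D$ be positive integers with $D\ge2m$, and set
$r=\lceil256D^2/m^2\rceil$. Let $B$ be a multiset of positive integers no
greater than $D$, which contains all but at most $m/8$ of $1,2,\ldots,m$.
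Let $\Gamma$ be a finite, possibly empty, set of positive integers for
which $P_\Gamma$ has been dissected into chains. Suppose that the integers
$M>\Sigma B$ and $R$ satisfy
\begin{equation}\label{Eq:Hyp}
4^R\ge2^{|\Gamma|}M^{10}
\qquad\text{and}\qquad
160R\,(r+\log m)\le m.
\end{equation}
If $L\ge1$ and $P_\Gamma$ has a chain of length $u\ge1$ with $|u-L|\le D$,
then $P_\Gamma P_B$ has an $L$-raising map.
\end{lemma}

Note that $r\ge1024$. The hypotheses thus force $R\ge2$, $m>10^5$ and
$M>7m/8$. We may assume that $P_\Gamma P_B$ has objects of height $-L-1$.
Every chain in a dissection of $P_\Gamma P_B$ then has length congruent to
$L$ modulo 2.

Let $d=2^t$ be the power of two with $m/4<d\le m/2$, so that
$d\sqrt r\ge4D$. We define a \emph{carrier} to be the product of steps
\[
C=\st1\st2\st4\cdots\st{d/2}\,\st{d}^{\,r}.
\]
By \eqref{Eq:D1}, the first $t$ factors form the single chain $[d]$. A
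chain whose length is a positive multiple of $d$ can always absorb $\st d$
by \eqref{Eq:D1}, and the resulting lengths are again multiples of $d$.
Hence $C$ dissects into chains (compare \cite[Lemma 4.2]{CIMSY}). The
non-zero coefficients of $[d]\st d^{\,r}$ are the binomial coefficients
$\binom ri$. Therefore, by \eqref{Eq:Mid}, the number $\kappa$ of chains in
$C$ satisfies
\begin{equation}\label{Eq:Kappa}
\kappa\le\frac{2^r}{\sqrt r}=\frac{|C|}{d\sqrt r}\le\frac{|C|}{4D}.
\end{equation}

We first use \eqref{Eq:D2} to manufacture many carriers from pairs of
elements of $B$. We then let the carriers absorb the remaining steps,
taking a fresh carrier whenever a chain becomes too short. This dissects
$P_B$ into chains and a small \emph{residue}. Finally, we count the chains
of length $L$.

\subsection{Proof of Lemma \ref{Lem:Central} (i): making carriers}
\label{Sec:Pairs}

From the elements of $B$ that are at most $m$, choose disjoint pairs
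$\{b,b+2^i\}$ as follows: $10R$ pairs for each $i$ with $0\le i<t$, and
$10rR$ pairs for $i=t$. This may be done greedily. Indeed, for each
$e\le m/2$, the $m-e$ pairs of difference $e$ in $\{1,\ldots,m\}$ are the
edges of a union of paths, and so at least $m/4$ of them are disjoint.
We require $10R(t+r)\le m/16$ pairs in all. At each stage, therefore, fewer
than $m/4$ integers are either absent from $B$ or already used.

Expand each chosen pair using \eqref{Eq:D2}:
\[
\st b\st{b+2^i}=\st{2^i}+\st{2b+2^i}.
\]
This dissects $P_B$ into equinumerous \emph{terms}. Each term is a product
of steps whose sizes are at most $D$ and sum to at most $\Sigma B$.
We say that a term is \emph{supplied} if, for every $i\le t$, at least one
fifth of the pairs of difference $2^i$ have contributed the step
$\st{2^i}$. By \eqref{Eq:Tail}, the proportion of terms that fail this
condition for a given $i$ is at most $4^{-R}$. The unsupplied terms thus
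contain at most
\begin{equation}\label{Eq:Unsupplied}
(t+1)\,4^{-R}\,2^{|B|}
\end{equation}
objects. We put all of these into the residue.

A supplied term $X$ contains $2R$ carriers. Let the sizes of its other
steps be $c_1\ge c_2\ge\cdots\ge c_h$, and share these steps alternately
between two products:
\begin{equation}\label{Eq:Term}
X=(C^RY')(C^RY''),\qquad
Y'=\st{c_2}\st{c_4}\cdots,\qquad
Y''=\st{c_1}\st{c_3}\cdots.
\end{equation}

\subsection{Proof of Lemma \ref{Lem:Central} (ii): absorbing steps}
\label{Sec:Absorb}

Let $Y$ be an ordered product of $\ell$ steps of size at most $D$, and let
$T\ge D$. To \emph{run $C$ along $Y$ with floor $T$}, take each chain of
$C$ and multiply it by the steps of $Y$ in turn, using \eqref{Eq:D1}. At
each step the chain splits into two branches, one for each sign in
$a\pm c$. A branch is \emph{halted} as soon as its length is less than $T$,
this being tested at the start and after every step. Since $T\ge D$, each
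use of \eqref{Eq:D1} is legitimate. A branch that is never halted is said
to \emph{survive}.

\begin{lemma}\label{Lem:Run}
In this dissection of $CY$, the halted branches contain at most
$\kappa T2^\ell$ objects. This is at most $(T/4D)\,|CY|$.
\end{lemma}

\Proof
Fix a chain of $C$. A branch halted after $k$ steps is the product of a
chain of length less than $T$ and the last $\ell-k$ steps of $Y$. It thus
has fewer than $T2^{\ell-k}$ objects. Here $2^{\ell-k}$ is the number of
sequences of $\ell$ signs that begin with the $k$ signs of the branch.
Different halted branches have no such sequence in common, so together they
have at most $T2^\ell$ objects. Now sum over the chains of $C$, and use
\eqref{Eq:Kappa}.
\cqfd

Let $W(Y)$ be the union of the chains in which the surviving branches end,
when the floor is $D$.

\begin{lemma}\label{Lem:Repeat}
For $j\ge1$, there is a dissection $C^jY=G+E$ in which $G$ is a union of
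chains that includes those of $C^{j-1}W(Y)$, and $|E|\le4^{-j}|C^jY|$.
\end{lemma}

\Proof
Run the first carrier along $Y$ with floor $D$. The set $C^{j-1}W(Y)$
dissects into chains by \eqref{Eq:D3}. What remains is a union of sets
$[a]\,C^{j-1}\tilde Y$, where $\tilde Y$ is a final segment of $Y$. By
Lemma \ref{Lem:Run}, these contain at most a quarter of the objects. If
$j=1$, they form $E$. If $j>1$, dissect each $C^{j-1}\tilde Y$ by
induction, and multiply its chains by $[a]$ using \eqref{Eq:D3}.
\cqfd

Applying this to both factors in \eqref{Eq:Term} gives
$X=(G'+E')(G''+E'')$. We dissect $G'G''$ into chains using \eqref{Eq:D3},
and put the rest of $X$, which has at most $2\cdot4^{-R}|X|$ objects, into
the residue.

Now multiply by $P_\Gamma$, using \eqref{Eq:D3} once more. In view of
\eqref{Eq:Unsupplied} and \eqref{Eq:Hyp}, we have dissected $P_\Gamma P_B$
into chains and a residue $\mathcal E$ with
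\begin{equation}\label{Eq:Residue}
|\mathcal E|\le(t+3)\,4^{-R}\,2^{|\Gamma|+|B|}
\le\frac{(t+3)\,2^{|B|}}{M^{10}}
\le\frac{2^{|B|}}{64M^8}.
\end{equation}

\subsection{Proof of Lemma \ref{Lem:Central} (iii): chains of length $L$}
\label{Sec:Count}

Fix a supplied term $X$, and set $Z=C^{R-1}$. By Lemma \ref{Lem:Repeat},
our dissection includes all the chains of
\begin{equation}\label{Eq:Part}
[u]\;W(Y')\,W(Y'')\;Z^2.
\end{equation}
The chains of $W(Y')$ and of $Z$ have length at most $M$, because the step
sizes in $X$ sum to less than $M$. We use the following form of the
pigeonhole principle: if chains of length at most $M$ contain $\sigma$
objects in all, then some one length occurs at least $\sigma/M^2$ times.

First run $C$ along $Y'$ with the higher floor $2D$. By
Lemma \ref{Lem:Run}, the surviving branches contain at least
$\frac12|CY'|$ objects. Hence there is a length $a$ at which some number
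\begin{equation}\label{Eq:Nu1}
\nu_1\ge\frac{|CY'|}{2M^2}
\end{equation}
of them end. These branches also survive with floor $D$, and so give
$\nu_1$ copies of $[a]$ in $W(Y')$.

With each of them, associate the branch along $Y''$ that starts from the
same chain of $C$ and has the same signs. If $h$ is odd, give the extra
step $\st{c_h}$ the sign $+$. At every stage, the lengths of the two
branches differ by at most
\[
(c_1-c_2)+(c_3-c_4)+\cdots\le c_1\le D,
\]
where the sum ends with $c_h$ if $h$ is odd. The associated branch thus
survives with floor $D$. Distinct branches have distinct associates.
Therefore $W(Y'')$ has at least $\nu_1$ chains $[b]$ with $|a-b|\le D$.

Next consider $Z$. Its number of chains is its largest coefficient, which
is at most $\kappa|C|^{R-2}\le|Z|/4D$. Its chains of length less than $2D$
thus contain at most half of its objects. Hence some length $y\ge2D$ occurs
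in $Z$ a number
\begin{equation}\label{Eq:Nu2}
\nu_2\ge\frac{|Z|}{2M^2}
\end{equation}
of times.

It follows that \eqref{Eq:Part} contains at least $\nu_1^2\nu_2^2$ disjoint
products $[u][a][b][y][y]$ with $|a-b|\le D$. We claim that each of these
yields a chain $[L]$ under \eqref{Eq:D3}. The number of chains of a given
length is determined by the generating function, so we may multiply the
five factors in any order.

The product $[a][b]$ contains $[\alpha]$, where $\alpha=|a-b|+1\le D+1$.
The product $[u][\alpha]$ contains $[v]$, where $v=|u-\alpha|+1$. Then
$|v-u|\le D$, and so $|v-L|\le2D$. The chains of $[v][y][y]$ have lengths
congruent to $v$ modulo 2, whence $v\equiv L\pmod2$. Thus $x=|v-L|+1$ is
odd, and $x\le2D+1\le2y-1$. Consequently, $[y][y]$ contains $[x]$. Finally,
$|v-x|<L<v+x$ and $v+x-L$ is odd, so $[v][x]$ contains $[L]$. This proves
the claim.

Since $|Y''|\le2|Y'|$, we have $|X|\le2|CY'|^2|Z|^2$. Then
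\eqref{Eq:Nu1} and \eqref{Eq:Nu2} show that $X$ gives rise to at least
$|X|/32M^8$ chains of length $L$. By \eqref{Eq:Unsupplied}, the supplied
terms contain at least half of the $2^{|B|}$ objects of $P_B$. Summing over
them, we obtain
\begin{equation}\label{Eq:Supply}
\#\{\text{chains of length }L\}\ge\frac{2^{|B|}}{64M^8}.
\end{equation}

\subsection{Proof of Lemma \ref{Lem:Central} (iv): the map}

Consider an object of $P_\Gamma P_B$ of height $-L-1$. If it lies in a
chain, send it to the next object of that chain. If it is the $i$th object
of this height in $\mathcal E$, send it to the first object of the $i$th
chain of length $L$. Such a chain exists by \eqref{Eq:Residue} and
\eqref{Eq:Supply}. In both cases the image has height $-L+1$. The first
object of a chain is not the successor of any object, and so the map is
injective.
\cqfd

\section{The injection}\label{Sec:Main}

\subsection{Statement}

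\begin{theorem}\label{Thm:Main}
Let $n\ge2^{49}$ and $N=\frac12n(n+1)$. For each $w<N/2$, the construction
below gives an injection from the partitions of $w$ into distinct parts no
greater than $n$, to the partitions of $w+1$ of the same kind. In
particular, $F_n(q)$ is unimodal.
\end{theorem}

Lemmas \ref{Lem:Outer} and \ref{Lem:Central} together allow a further part
to be adjoined, once sufficiently many small parts are present. To start
this induction without appealing to a known case of the result, we bring in
a few large parts ahead of their turn.

\subsection{The initial parts}

Set
\[
\Gamma=\{2^i:0\le i\le49\}\cup\{2^i-1:2\le i\le49\},
\]
so that $|\Gamma|=98$.

\begin{lemma}\label{Lem:Gamma}
The set $P_\Gamma$ dissects into chains, the shortest having length 52.
Each integer $L$ with $1\le L\le2^{51}$ differs by at most 52 from the
length of one of these chains.
\end{lemma}

\Proof
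The powers of two give the single chain $[2^{50}]$. The other elements of
$\Gamma$ sum to $2^{50}-52$, so they may all be absorbed using
\eqref{Eq:D1}. This yields one chain of length
\[
2^{50}+\sum_{i=2}^{49}\epsilon_i(2^i-1)
\]
for each choice of signs $\epsilon_i=\pm1$. This length differs by at most
48 from $2^{50}+\sum_i\epsilon_i2^i$, which runs through all of
$4,12,20,\ldots,2^{51}-4$.
\cqfd

\subsection{The induction}

For $j\ge2^{26}$, let $B_j=\{1,\ldots,j\}\setminus\Gamma$ and
$Q_j=P_\Gamma P_{B_j}$. Thus $Q_j$ is the set of subsets of
$\Gamma\cup\{1,\ldots,j\}$.

\begin{lemma}\label{Lem:Window}
For $j\ge2^{26}$, the set $Q_j$ has an $L$-raising map whenever
$1\le L\le\max(2^{51},j)$.
\end{lemma}

\Proof
Use Lemma \ref{Lem:Central} with
\[
B=B_j,\quad m=j,\quad D=2j,\quad r=1024,\quad M=j^2,\quad
R=\lceil49+10\log j\rceil.
\]
The first inequality in \eqref{Eq:Hyp} is immediate. The second follows
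from
\[
160\,(50+10\log j)(1024+\log j)\le j.
\]
For $j=2^{26}$, this reads $52\,080\,000\le67\,108\,864$, and the ratio of
the left side to the right decreases thereafter. The required chain $[u]$
is provided by Lemma \ref{Lem:Gamma}, where we take $u=52$ if $L\le j$.
\cqfd

\medskip\noindent\emph{Proof of Theorem \ref{Thm:Main}: }
We show by induction on $j\ge2^{26}$ that $Q_j$ has an $L$-raising map for
every $L\ge0$. For $L=0$, we always use complementation.

Let $j=2^{26}$. Since $j\in\Gamma$, we have
$\Sigma B_j\le\frac12j(j-1)<2^{51}$. Lemma \ref{Lem:Window} deals with
$1\le L\le2^{51}$. Lemma \ref{Lem:Outer}, applied with $X=P_\Gamma$, deals
with all larger $L$.

Now let $j>2^{26}$. If $j\in\Gamma$, then $Q_j=Q_{j-1}$. Otherwise
$Q_j=Q_{j-1}\st j$. In this case, Lemma \ref{Lem:Window} deals with
$1\le L<j$, and Lemma \ref{Lem:Outer} deals with $L\ge j$.

For $n\ge2^{49}$, we have $\Gamma\subset\{1,\ldots,n\}$, so $Q_n$ is the
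set of partitions into distinct parts no greater than $n$. Its
$(N-2w-1)$-raising map is the required injection.
\cqfd

\section{Further factors}\label{Sec:Factors}

\subsection{Unimodal products}

A polynomial of degree $\delta$ is \emph{palindromic} if its coefficients
of $q^i$ and $q^{\delta-i}$ are equal for all $i$.

\begin{theorem}\label{Thm:Factors}
Let $n\ge2^{49}$ and $h\le n^4$. Let $f_1,\ldots,f_h$ be palindromic
polynomials with non-negative real coefficients, each of degree at most
\begin{equation}\label{Eq:Degree}
2^{-11}\,\frac{n^{3/2}}{\sqrt{\log n}}.
\end{equation}
Then $F_n(q)f_1(q)\cdots f_h(q)$ is unimodal. For each such $n$, the
statement becomes false if $2^{-11}$ is replaced by 5.
\end{theorem}

\Proof
Let $D$ be the integer part of \eqref{Eq:Degree}, and note that $D\ge2n$.
If $f_i$ has degree $\delta$, then $z^{-\delta}f_i(z^2)$ is a non-negative
combination of steps of size at most $D$ and, possibly, the constant 1. All
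of these have exponents congruent to $\delta$ modulo 2. On expanding the
product, it therefore suffices to show that $P_B$ has all raising maps when
\[
B=\{1,\ldots,n\}\cup\{c_1,\ldots,c_j\},\qquad j\le n^4,\quad 1\le c_i\le D,
\]
the union being one of multisets.

We use induction on $j$, the case $j=0$ being Theorem \ref{Thm:Main}. For
$j>0$, Lemma \ref{Lem:Outer} deals with $L\ge c_j$. For $1\le L<c_j$, use
Lemma \ref{Lem:Central} with
\[
\Gamma=\emptyset,\quad u=1,\quad m=n,\quad M=n^6,\quad
R=\lceil30\log n\rceil.
\]
Here $R\le31\log n$ and $r\le257D^2/n^2\le257\cdot2^{-22}\,n/\log n$, so
that
\[
160R\,(r+\log n)\le0.31\,n+4960(\log n)^2\le n.
\]
Thus \eqref{Eq:Hyp} holds, and the first statement is proved.

For the second, let $e=\lceil4n^{3/2}/\sqrt{\log n}\,\rceil$ and $h=n^4$,
and suppose that $f(q)=F_n(q)(1+q^e)^h$ is unimodal. By \eqref{Eq:Mid}, its
largest coefficient $K$ is at most $2^{n+h}/n^2$. By unimodality, the
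absolute values of the coefficients of $(1-q)f(q)$ sum to $2K$. Let
$\zeta=\exp(2\pi\sqrt{-1}/e)$. Since $|1-\zeta|\ge4/e$ and $e\le n^{3/2}$,
we obtain
\[
|f(\zeta)|\le\tfrac12Ke\le\tfrac12\,2^{n+h}\,n^{-1/2}.
\]
On the other hand, $\pi n/e\le1$, and $\cos x\ge\exp(-x^2)$ for
$0\le x\le1$. Using $\sum_{i\le n}i^2\le\frac12n^3$, we find that
\[
|f(\zeta)|=2^{n+h}\prod_{i=1}^n\cos\frac{\pi i}{e}
\ge2^{n+h}\exp\Bigl(-\frac{\pi^2}{32}\log n\Bigr)
\ge2^{n+h}\,n^{-0.45}.
\]
These two bounds are incompatible.
\cqfd

\subsection{Two special cases}

Let $n\ge2^{49}$. If $A$ is any set of positive integers that contains
$1,\ldots,n$ and has no element greater than \eqref{Eq:Degree}, then
Theorem \ref{Thm:Factors} shows that $\prod_{a\in A}(1+q^a)$ is unimodal.
No regularity is required of the elements of $A$ beyond $n$, and the proof
is again injective.

For even $k$, we have
\[
\prod_{i=1}^n\frac{1-q^{ki}}{1-q^i}
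=F_n(q)\prod_{i=1}^n\bigl(1+q^{2i}+\cdots+q^{(k-2)i}\bigr).
\]
The unimodality of these polynomials is part of a conjecture of Almkvist
(see \cite{Alm}), which was recently proved by Mao, Shi and Zhu \cite{MSZ}.
Theorem \ref{Thm:Factors} gives a combinatorial proof for even
$k\le2^{-11}\sqrt{n/\log n}$.

\section{Discussion}

We have obtained the unimodality of \eqref{Eq:F}, for all but finitely many
$n$, from three dissections and a count of chains. One way to see why the
method works is to choose an object uniformly at random. Under
\eqref{Eq:D1}, the length $a$ of its chain moves to $a\pm c$ with
probability $(a\pm c)/2a$. For $c=1$, this is the transient walk that
appears in the work of Pitman \cite{Pitman}. Lemma \ref{Lem:Run} expresses
the same transience: a chain that starts out long is likely to remain so.

Our result falls short of O'Hara's in two respects. First, it does not
cover $n<2^{49}$. We have not tried to optimise this bound, but we do not
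expect the method to reach small $n$. Second, it does not give a closed
subtraction-free formula for the differences of consecutive coefficients,
because the residue is placed by counting. A dissection with no residue,
valid for every $n$, would remove both limitations.

\appendix
\section{Two binomial bounds}

\subsection{The middle coefficient}

For $r\ge1$,
\begin{equation}\label{Eq:Mid}
\binom{r}{\lfloor r/2\rfloor}\le\frac{2^r}{\sqrt r}.
\end{equation}
To see this, let $k=\lceil r/2\rceil$. The left side equals
$2^r\prod_{i=1}^k(2i-1)/2i$. Since $(2i-1)(2i+1)<(2i)^2$, the square of
this product is at most $\prod_{i=1}^k(2i-1)/(2i+1)=1/(2k+1)$.

\subsection{The lower tail}

For $\rho\ge1$,
\begin{equation}\label{Eq:Tail}
\sum_{j<\rho}\binom{5\rho}{j}
\le3^{\rho}\sum_{j=0}^{5\rho}\binom{5\rho}{j}3^{-j}
=2^{5\rho}\Bigl(\frac{32}{81}\Bigr)^{\rho}
\le2^{5\rho}\,2^{-\rho}.
\end{equation}
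In Section \ref{Sec:Pairs}, this is used with $\rho=2R$ and with
$\rho=2rR$.

\end{document}
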